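# A one-sided criterion of Darboux integrability for differential-difference systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hyperbolic differential-difference system is known to be Darboux integrable exactly when both of its characteristic Lie–Rinehart algebras are finite-dimensional. We prove that one direction is enough. Under an explicit nondegeneracy condition, a complete set of integrals in one characteristic direction forces a complete set in the other. With or without this condition, the algebra in the discrete direction can be replaced by the linear span of its generators. For scalar chains we describe all exceptions: a chain with integrals in only one direction reduces, by invertible substitutions, to a chain with a first-order integral.

## 1. Introduction

We study hyperbolic differential-difference systems

$$u_{n+1,x}=F(x,n,u_n,u_{n+1},u_{n,x}) \tag{1.1}$$

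for a vector function $u_n=(u^1_n,\dots,u^N_n)$ of a continuous variable $x$ and an integer $n$. For each $n$ the function $F$ is analytic and the matrix $\partial F/\partial u_{n,x}$ is invertible. Such a system is called Darboux integrable if it has $N$ independent integrals in each of the two characteristic directions. The model case is the semi-discrete Liouville equation $u_{n+1,x}-u_{n,x}=e^{u_n+u_{n+1}}$. On its solutions, the first of the functions

$$I=u_{n,xx}-u_{n,x}^2,\qquad J=e^{u_{n+1}-u_n}+e^{u_{n+1}-u_{n+2}}$$

does not depend on $n$, and the second does not depend on $x$.

Characteristic algebras were introduced in [1, 2] as a test for the existence of integrals of partial differential equations. Darboux integrable chains were studied in [3], and the algebraic test was adapted to them in [4, 5]. For systems it was conjectured in [6], where it serves to classify three-dimensional lattices. The direction $x$ was treated for $N=2$ in [7]. The work closest to the present one is that of Habibullin and Kuznetsova [8]. They consider systems (1.1) in which $F^j$ contains only the derivative $u^j_{n,x}$, and prove that Darboux integrability is equivalent to finite dimensionality of both algebras $L_x$ and $L_n$. A two-sided criterion of the same kind for fully discrete systems was obtained in [9].

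These criteria treat the two directions separately, but examples suggest a link between them. In [10, 11, 12] chains and systems were constructed by prescribing their $n$-integrals, and further computation, case by case, showed that they also have $x$-integrals. Smirnov [13] proved Darboux integrability of the semi-discrete Toda systems of [14] in the same two stages. To our knowledge, no general theorem deduces one direction from the other for systems (1.1).

Our main result is such a theorem. For $N=1$ it gives the following two statements.

- If $\dfrac{\partial}{\partial u_{n+1}}\left(\dfrac{F_{u_n}}{F_{u_{n,x}}}\right)\ne0$, then a chain with an $n$-integral is Darboux integrable.
- If $F$ is nonlinear in $u_{n,x}$, then a chain with an $x$-integral is Darboux integrable.

We prove both for every $N$, for fully coupled systems, and with explicit dependence on $x$ and $n$ allowed. The first comes with an explicit bound on $\dim L_x$. In addition, the test of [8] in the direction $n$ consists of two conditions, and we show that the first implies the second.

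Several ideas come from elsewhere. That the vector fields of one direction act as symmetries in the other underlies Vessiot's theory; see [15]. The proof of Theorem 3.1 adapts the reflection identities and Segre sets of Baouendi, Ebenfelt and Rothschild [16]; see also [17]. Lemma 3.1 is in the spirit of the finiteness theorems of Tanaka theory [18, 19] and rests on Gabber's theorem [20]. The decreasing sequence of spaces of forms in Theorem 2.1 is modelled on discrete-time control theory [21].

In §2 we fix the definitions and characterize complete sets of integrals by two sequences of ranks. The one-sided criterion is proved in §3. Scalar chains are treated in §4, and §5 contains examples.

## 2. Integrals and characteristic algebras

Let $D_x$ be the total derivative and $D_n$ the shift. Write $u_{n,[i]}=D_x^iu_n$ and

$$P_n=\frac{\partial F}{\partial u_{n,x}},\qquad Q_n=\frac{\partial F}{\partial u_{n+1}},\qquad R_n=\frac{\partial F}{\partial u_n}.$$

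Since $P_n$ is invertible, for every $n$ the variables $x$, $u_k$ $(k\in\mathbb Z)$ and $u_{n,[i]}$ $(i\ge1)$ can be taken as independent. We call them *chart $n$*. All considerations are local, near a fixed point $o$ of the space of these variables. Linear spans are taken over the field of meromorphic germs at $o$ in finitely many variables, unless we speak of values at a point.

For $a\le b$, let $M^s_{a,b}$ be the space with coordinates

$$x,\quad u_a,\dots,u_b,\quad u_{n,[1]},\dots,u_{n,[s]}.$$

It does not depend on the choice of $n\in[a,b]$. Put $M^s_n=M^s_{n,n}$.

**Definition 2.1.** *An $n$-integral of order at most $s$ is a function that, for every $n$, can be written as a function on $M^s_n$. A vector $W$ of $N$ such integrals is a complete set if $s\ge1$ and $\det(\partial W/\partial u_{n,[s]})\not\equiv0$.*

This is the usual condition $D_nI=I$, with explicit dependence on $n$ allowed.

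**Definition 2.2.** *An $x$-integral is a function $J$ with $D_xJ=0$. A complete set of order at most $k$ consists of vectors $J_n(x,u_{n-k},\dots,u_n)$, $n\in\mathbb Z$, each formed by $N$ such integrals, with $\det(\partial J_n/\partial u_n)\not\equiv0$.*

An $x$-integral contains no derivatives, as one sees from the coefficient of the highest derivative in $D_xJ$. The system is *Darboux integrable* if it has complete sets in both directions. The two determinant conditions are those of [8, Definitions 2.3 and 2.4].

We now recall the characteristic operators. The algebra $L_x$ is the linear span of the operators

$$K=\frac{\partial}{\partial x}+\sum_{k,j}u^j_{k,x}\frac{\partial}{\partial u^j_k},\qquad X_j=\frac{\partial}{\partial u^j_{n,x}},$$

written in chart $n$, and of their multiple commutators. Its restriction to $M^1_{a,b}$, where $a\le n\le b$, is an involutive distribution $\Delta_{a,b}$. This distribution does not depend on the chart, because $K$ and the $X_j$ span the fields $\xi$ with $\xi u_k=u_{k,x}\,\xi x$ for all $k\in[a,b]$. Define $\beta_l$ by

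$$\dim\Delta_{a,a+l-1}=N+1+\beta_l .$$

In the direction $n$ one uses the operators

$$Y_{j,k}=D_n^{-k}\frac{\partial}{\partial u^j_{n+1}}D_n^k,\qquad k\ge1,$$

which act on functions of $x,u_n,u_{n,x},\dots$. Let $V$ be their linear span. For $k\le l$ the operator $Y_{j,k}$ is the derivative with respect to $u^j_{n-k+1}$ in chart $n-l$. Hence these operators span a space of dimension

$$\alpha_l=\operatorname{rank}\frac{\partial(u_n,u_{n,x},u_{n,xx},\dots)}{\partial(u_{n-l+1},\dots,u_n)}\qquad\text{in chart }n-l. \tag{2.1}$$

We have $\alpha_1=\beta_1=N$. Putting $\alpha=\sup\alpha_l$ and $\beta=\sup\beta_l$, we get

$$\dim V=\alpha,\qquad \dim L_x=N+1+\beta .$$

The test of [8] in the direction $n$ requires first that $\dim V<\infty$. It then requires finite dimensionality of the Lie–Rinehart algebra $L_n$ generated by $V$ and finitely many operators $\partial/\partial u^j_{n-i}$.

**Definition 2.3.** *The system is regular if the ranks $\alpha_l$ and $\beta_l$ do not depend on the position on the lattice and take their generic values at $o$.*

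**Regularity is assumed throughout.** It makes explicit the usual convention that the orders of integrals do not vary with $n$ and that one works at a generic point. Suppose, for instance, that $F$ and its inverse with respect to $u_{n,x}$ are globally meromorphic and independent of $n$. Then regularity only requires $o$ to avoid the zeros and poles of countably many nonzero functions.

The following lemma is the known test in the direction $x$ [7, 8], in the form we need.

**Lemma 2.1.** *A complete set of $x$-integrals exists if and only if $\beta<\infty$. In that case $\beta_k=\beta$ for $k\ge\beta-N+1$. For each such $k$ there is a complete set of order at most $k$ whose determinants are nonzero at $o$.*

**Proof.** The $x$-integrals on $M^0_{a,b}$ are the first integrals of $\Delta_{a,b}$. By the Frobenius theorem, the number of independent ones is

$$N(b-a+1)-\beta_{b-a+1}. \tag{2.2}$$

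The distribution $\Delta_{n-k,n}$ projects onto $\Delta_{n-k,n-1}$. Therefore $\beta_{k+1}=\beta_k$ exactly when $\Delta_{n-k,n}$ contains no nonzero combination of the $\partial/\partial u_n^j$. This means that some $N$ of its first integrals have a nonzero Jacobian with respect to $u_n$. By regularity, this holds generically if and only if it holds at $o$.

A complete set of order at most $k$ also serves for every larger $k$. So the sequence $\beta_l$ increases strictly until it becomes constant, and the lemma follows. ∎

**Theorem 2.1.** *A complete set of $n$-integrals exists if and only if $\alpha=\dim V<\infty$. In that case $\alpha_l=\alpha$ for $l=\alpha-N+1$. Moreover, for every sufficiently large $s$ there are $n$-integrals*

$$I^1,\dots,I^q,\qquad q=N(s+1)-\alpha,$$

*of order at most $s$ with the following properties:*

1. *The forms $dx,dI^1,\dots,dI^q$ are independent at $o$.*
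2. *Some $N$ of the $I^i$ form a vector $W$ with $\det(\partial W/\partial u_{n,[s]})\ne0$ at $o$ for all $n$.*
3. *A function that can be written both on $M^s_0$ and on $M^s_l$ is a function of $x,I^1,\dots,I^q$.*

**Proof.** Let $W$ be a complete set of order $s$. At a generic point we can replace $u_{n,[s]},u_{n,[s+1]},\dots$ by $W,D_xW,\dots$. The operators $Y_{j,k}$ annihilate these variables and $x$, so $\alpha\le Ns$.

Conversely, suppose that $\alpha<\infty$. Let $\Omega_n$ be the span of $dx,du_n,du_{n,x},\dots$. In chart $n$ we have

$$\sum_{k\le n}\Omega_k=\Omega_n\oplus\langle du_k:k<n\rangle,\qquad \sum_{k\ge n}\Omega_k=\Omega_n\oplus\langle du_k:k>n\rangle .$$

These two spaces intersect in $\Omega_n$. Consequently, for $a\le b$,

$$\Big(\sum_{k\le a}\Omega_k\Big)\cap\Big(\sum_{k\ge b}\Omega_k\Big)=\Omega_a\cap\Omega_b=\bigcap_{a\le n\le b}\Omega_n=:\Omega_{a,b}. \tag{2.3}$$

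By (2.1), $\Omega_{a,b}$ has codimension $\alpha_{b-a}$ in $\Omega_b$.

If $\alpha_{l+1}=\alpha_l$, then $\Omega_{a-1,a+l}=\Omega_{a,a+l}$. Intersecting with $\Omega_{a+l+1}$ gives $\alpha_{l+2}=\alpha_{l+1}$. Thus the sequence increases strictly until it becomes constant, and $\alpha_l=\alpha$ for $l=\alpha-N+1$. Fix this $l$.

The spaces $\Omega_{a,a+l+1}\subset\Omega_{a,a+l}$ both have codimension $\alpha+N$ in $\Omega_{a+l}+\Omega_{a+l+1}$, so they coincide. Hence

$$\Omega_{a,a+l}=\Omega_{a,a+l+1}=\Omega_{a+1,a+l+1}$$

for all $a$, and all these spaces equal $\Theta=\bigcap_{n\in\mathbb Z}\Omega_n$.

Take $n=l$ in (2.1), and choose $s$ so large that the rows corresponding to $u_l,\dots,u_{l,[s-1]}$ already have rank $\alpha$ at $o$. Let $\Omega^s_n$ be the span of $dx,du_n,\dots,du_{n,[s]}$. A change of chart does not raise the order of derivatives, so $\Theta^s=\Theta\cap\Omega^s_n$ does not depend on $n$. The space $\Theta^s=\Omega_0\cap\Omega_l^s$ is cut out of $\Omega_l^s$ by linear equations of constant rank $\alpha$. It therefore has a basis of $q+1$ analytic forms on $M^s_{0,l}$ that are independent at $o$.

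We show that $\Theta^s$ is integrable. By (2.3), the subspaces $\Omega^s_{-l}$, $\Omega^s_0$, $\Omega^s_l$ form a direct sum modulo $\Theta^s$. Choose a basis of one-forms modulo $\Theta^s$ that includes bases of these three subspaces, and let $\omega\in\Theta^s$. Each $\Omega^s_n$ is spanned by exact forms, so $d\omega$ lies in the ideal it generates. Every monomial of $d\omega$ modulo $\Theta^s$ must then contain a factor from each of the three subspaces. But a monomial of a two-form has only two factors. Hence $d\omega\equiv0$ modulo $\Theta^s$.

By the Frobenius theorem, $\Theta^s$ has a basis $dx,dI^1,\dots,dI^q$ with property 1. Since $dI^i\in\Omega^s_n$ for all $n$, the $I^i$ are $n$-integrals. Property 3 follows from $\Omega^s_0\cap\Omega^s_l=\Theta^s$.

By the choice of $s$, for each $j$ the space $\Theta^s$ contains an analytic form $du^j_{l,[s]}+\cdots$, where the dots involve only differentials of lower order. This gives property 2 for $n=l$. It holds for all $n$ because

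$$\frac{\partial W}{\partial u_{n,[s]}}=\frac{\partial W}{\partial u_{n+1,[s]}}\,P_n .$$

The theorem is proved. ∎

## 3. One-sided criterion of Darboux integrability

Let $B_j$ be the derivative with respect to $u^j_n$ in chart $n+1$. On $M^1_{n,n+1}$, in chart $n$, it reads

$$B_j=\frac{\partial}{\partial u^j_n}-\sum_i(P_n^{-1}R_n)^i_j\frac{\partial}{\partial u^i_{n,x}} .$$

The $B_j$ commute with each other, and so do the $X_j$. We use multi-indices $\gamma$ for their products.

**Definition 3.1.** *The system is $n$-nondegenerate if, for every $n$, the matrices $B^\gamma Q_n$ with $|\gamma|\ge1$ have no common nonzero null vector at $o$. It is $x$-nondegenerate if the same is true of the matrices $X^\gamma P_n$ with $|\gamma|\ge1$.*

For a generic 2-jet of $F$ both conditions hold already with $|\gamma|=1$. For $N=1$ we have $BQ_n=P_nT$, where

$$T=\frac{\partial}{\partial u_{n+1}}\left(\frac{F_{u_n}}{F_{u_{n,x}}}\right). \tag{3.1}$$

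A system of the form considered in [8] is $x$-nondegenerate at generic points as soon as each $F^j$ is nonlinear in $u^j_{n,x}$.

**Theorem 3.1.** *Let the system be $n$-nondegenerate and let $\alpha<\infty$. Put $l=\alpha-N+1$. Choose $\kappa$ so that the multi-indices with $|\gamma|\le\kappa$ suffice in Definition 3.1 for $n=0,\dots,l-1$. Then*

$$\beta\le 2N\binom{\alpha+\kappa l}{\alpha}. \tag{3.2}$$

**Proof.** In the first part we express $\beta$ through vector fields that act separately at each lattice site. In the second we show that a finite jet at one site determines them at distant sites. Take $s$, $I^1,\dots,I^q$ and $W$ from the proof of Theorem 2.1, and fix $m\ge l$.

**Part 1.** Use $W$ as coordinates in place of the derivatives of order $s$. Locally this gives

$$M^s_{0,m}=M^{s-1}_{0,m}\times\mathbb C^N,\qquad M^s_n=M^{s-1}_n\times\mathbb C^N .$$

Let $\mathcal D$ be the vector field on $M^s_{0,m}$ that annihilates $W$ and acts as $D_x$ on functions on $M^{s-1}_{0,m}$. Let $\mathfrak a$ be the Lie algebra over $\mathbb C$ generated by $\mathcal D$ and the $\partial/\partial W^j$.

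For each $n\in[0,m]$, the generators map functions on $M^s_n$ to functions on $M^s_n$. The same is then true of every $\xi\in\mathfrak a$. In particular, $\mathfrak a$ projects to $M^s_{l,m}$. Also, $\xi x$ is constant.

Below we use only finitely many conditions at $o$, all of them open on $M^s_{0,m}$. So we may move $o$ slightly and assume that $\mathfrak a$ has constant rank on $M^s_{l,m}$ near $o$.

A common first integral of $\mathfrak a$ on $M^s_{l,m}$ does not depend on $W$ and is annihilated by $\mathcal D$. It is therefore an $x$-integral. By (2.2) and the Frobenius theorem, the values of $\mathfrak a$ at $o$ span a subspace of $T_oM^s_{l,m}$ of dimension at least

$$1+Ns+\beta_{m-l+1}. \tag{3.3}$$

Impose the condition $\xi x=0$ and discard the $Ns$ components along the derivatives. It follows that the vectors

$$(\xi u_l,\dots,\xi u_m)(o),\qquad \xi\in\mathfrak a,\quad \xi x=0, \tag{3.4}$$

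span a space of dimension at least $\beta_{m-l+1}$.

**Part 2.** Let $S_n\subset M^s_n$ and $\Gamma_n\subset M^s_{n,n+1}$ be the level sets of $x,I^1,\dots,I^q$ through $o$. Then $\dim S_n=\alpha$. A point of $\Gamma_n$ is given either by a pair $(z,u_{n+1})$ with $z\in S_n$, or by a pair $(u_n,z')$ with $z'\in S_{n+1}$. In the second description $B_j=\partial/\partial u^j_n$.

Let $\xi\in\mathfrak a$ satisfy $\xi x=0$. By Part 1, the vectors $\eta_n=\xi u_n$ and $\zeta_n=\xi u_{n,x}$ are functions on $M^s_n$. Denote by $\phi_n$ the restriction of the pair $(\eta_n,\zeta_n)$ to $S_n$. Applying $\xi$ to (1.1), we obtain

$$\zeta_{n+1}=Q_n\eta_{n+1}+R_n\eta_n+P_n\zeta_n . \tag{3.5}$$

The operators $B_j$ are tangent to $\Gamma_n$ and annihilate $\eta_{n+1}$ and $\zeta_{n+1}$. Therefore

$$(B^\gamma Q_n)\,\eta_{n+1}=-B^\gamma(R_n\eta_n+P_n\zeta_n),\qquad |\gamma|\ge1 .$$

By nondegeneracy, finitely many of these equations can be solved for $\eta_{n+1}$. Then (3.5) gives $\zeta_{n+1}$. We arrive at an identity on $\Gamma_n$,

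$$\phi_{n+1}(z')=\sum_{|\delta|\le\kappa_n}H_{n,\delta}\;\partial_z^\delta\phi_n(z), \tag{3.6}$$

with analytic matrices $H_{n,\delta}$ that do not depend on $\xi$. For $n<l$ we can take $\kappa_n=\kappa$. Differentiate (3.6) with respect to $z'$ at fixed $u_n$. We see that if the $(r+\kappa_n)$-jet of $\phi_n$ vanishes at $z$, then the $r$-jet of $\phi_{n+1}$ vanishes at $z'$, for every value of $u_{n+1}$ near $o$.

Suppose that the $\kappa l$-jet of $\phi_0$ vanishes at $o$. After $l$ steps we find that $\phi_l$ vanishes on the image of the map

$$(u_1,\dots,u_l)\longmapsto(u_l,u_{l,x},\dots,u_{l,[s]})\in S_l,$$

in which $x$ and the jet of $u_0$ are frozen at $o$. This map has rank $\alpha_l=\alpha=\dim S_l$, so its image contains a neighbourhood of $o$. Hence $\phi_l\equiv0$. By (3.6), $\phi_n\equiv0$ for $l\le n\le m$, and the vector (3.4) is zero.

Thus (3.4) is a linear function of the $\kappa l$-jet of $\phi_0$ at $o$. The space of such jets has dimension $2N\binom{\alpha+\kappa l}{\alpha}$. By Part 1 this number bounds $\beta_{m-l+1}$. It does not depend on $m$, which proves (3.2). ∎

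For the other direction we use the following result.

**Gabber's theorem** [20]. *Let $\mathcal R$ be a filtered ring such that $\operatorname{gr}\mathcal R$ is a commutative Noetherian $\mathbb Q$-algebra. Let $\mathcal M$ be a finitely generated $\mathcal R$-module with a good filtration. Then the radical of the annihilator of $\operatorname{gr}\mathcal M$ is closed under the Poisson bracket.*

Suppose that $\beta<\infty$, and fix $k\ge\max(2,\beta-N+1)$. Let $Z\subset M^0_{0,k-1}$ be the common level set of the $x$-integrals through $o$. It has dimension $\beta+1$. For each value of $u_{0,x}$, the operator $K$ in chart $0$ is a vector field tangent to $Z$. Consider the linearization of (1.1),

$$K\eta_1-P_0\,K\eta_0=Q_0\eta_1+R_0\eta_0 . \tag{3.7}$$

The unknowns $\eta_0,\eta_1$ are $\mathbb C^N$-valued functions on $Z$, and the equation must hold identically in $u_{0,x}$.

**Lemma 3.1.** *If the system is $x$-nondegenerate, then the germs at $o$ of analytic solutions of (3.7) form a finite-dimensional space over $\mathbb C$.*

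**Proof.** Put $p=u_{0,x}-u_{0,x}(o)$ and expand $K=\sum p^\gamma K_\gamma$. The $K_\gamma$ are vector fields on $Z$. At $p=0$, every multiple commutator of $K$ and the $X_j$ is a Lie polynomial in the $K_\gamma$. By regularity, the Lie algebra generated by the $K_\gamma$ therefore spans $T_oZ$.

Let $\mathcal O$ be the ring of analytic germs on $Z$ at $o$. Let $\mathcal R$ be the ring of differential operators over $\mathcal O$, filtered by order. Then $\operatorname{gr}\mathcal R=\mathcal O[\sigma_0,\dots,\sigma_\beta]$, where the $\sigma_i$ are the symbols of the coordinate derivatives.

The coefficients of the powers of $p$ in (3.7) are rows of first-order operators. Let $\mathcal M$ be the quotient of $\mathcal R^{2N}$ by the left submodule they generate, with the induced filtration. Let $\mathcal J$ be the radical of the annihilator of $\operatorname{gr}\mathcal M$. Denote the symbol of $K_\gamma$ by $\ell_\gamma$.

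Take a prime ideal $\mathfrak p\supset\mathcal J$, with residue field $\Bbbk$. By Nakayama's lemma, $\operatorname{gr}\mathcal M\otimes\Bbbk\ne0$. Hence some nonzero vector $(w_0,w_1)\in\Bbbk^{2N}$ is annihilated by the first-order parts of all the rows. This means that

$$\Big(\sum_\gamma p^\gamma\ell_\gamma\Big)\,(w_1-P_0w_0)=0\qquad\text{in }\Bbbk[[p]]^N .$$

Suppose that the second factor is zero. Then $w_0$ is a common null vector of the matrices $X^\gamma P_0|_{p=0}$ with $|\gamma|\ge1$. By nondegeneracy, some $N$ rows of these matrices have a determinant that is invertible in $\mathcal O$. So $w_0=0$, and then $w_1=0$, a contradiction.

Since $\Bbbk[[p]]$ has no zero divisors, the first factor is zero. Thus every $\ell_\gamma$ lies in every prime containing $\mathcal J$, and so $\ell_\gamma\in\mathcal J$.

The Poisson bracket of the symbols of two vector fields is the symbol of their commutator. By Gabber's theorem, $\mathcal J$ contains the symbols of the whole Lie algebra generated by the $K_\gamma$. This algebra spans $T_oZ$, so all $\sigma_i$ belong to $\mathcal J$.

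Consequently $\operatorname{gr}\mathcal M$ vanishes in all degrees above some $r$. Every derivative of order greater than $r$ of a solution is then an $\mathcal O$-linear combination of derivatives of order at most $r$. So an analytic solution is determined by its $r$-jet at $o$. ∎

**Theorem 3.2.** *If the system is $x$-nondegenerate and $\beta<\infty$, then $\alpha<\infty$.*

**Proof.** Let $d$ be the dimension of the space in Lemma 3.1. We show that $\alpha_l\le d$ for every $l$.

Put $a=-l$, and take a complete set $J_n$ of order at most $k$ from Lemma 2.1. On the segment $[a-k+1,k-1]$ we can use the coordinates

$$x,\quad u_{a-k+1},\dots,u_a,\quad u_{a,[1]},u_{a,[2]},\dots;\qquad J_{a+1},\dots,J_{k-1}.$$

The operator $D_x$ preserves the functions of the first group and annihilates the second. Therefore every field

$$\xi=\sum_{n,j}c^j_n\frac{\partial}{\partial J^j_n},\qquad c^j_n\in\mathbb C,$$

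commutes with $D_x$. These fields annihilate $x$ and the jet of $u_a$, while the values $\xi u_{a+1},\dots,\xi u_0$ at $o$ are arbitrary. By (2.1) and regularity, the vectors

$$(\xi u_0,\ \xi u_{0,x},\ \xi u_{0,xx},\dots)(o) \tag{3.8}$$

span a space of dimension $\alpha_l$.

The functions $\eta_n=\xi u_n$ contain no derivatives, that is, they are defined on $M^0_{a-k+1,k-1}$. Let $Z'$ be the level set through $o$ of all $x$-integrals on this space. The distribution $\Delta_{a-k+1,k-1}$ projects onto $\Delta_{0,k-1}$ and has the same dimension. Hence the projection $Z'\to Z$ is a local isomorphism, and it carries $K$ to $K$.

Apply $\xi$ to (1.1) at $n=0$ and use $[\xi,D_x]=0$. We find that the restrictions of $\eta_0,\eta_1$ to $Z'\cong Z$ solve (3.7).

If this solution is zero, then $\eta_0$ lies in the ideal generated by the $x$-integrals vanishing at $o$. This ideal is invariant under $D_x$, so $\xi u_{0,[i]}=D_x^i\eta_0$ vanishes at $o$ for all $i$. Thus (3.8) is a linear function of a solution of (3.7), and $\alpha_l\le d$. ∎

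Combining Lemma 2.1 with Theorems 2.1, 3.1 and 3.2, we obtain the main result.

**Theorem 3.3 (One-sided criterion of Darboux integrability).** *Let system (1.1) be regular.*

1. *It is Darboux integrable if and only if the linear space $V$ and the algebra $L_x$ are finite-dimensional.*
2. *If it is $n$-nondegenerate, then it is Darboux integrable if and only if $V$ is finite-dimensional, that is, if and only if it has a complete set of $n$-integrals.*
3. *If it is $x$-nondegenerate, then it is Darboux integrable if and only if $L_x$ is finite-dimensional, that is, if and only if it has a complete set of $x$-integrals.*

In case 2, the estimate (3.2) also bounds the order of a complete set of $x$-integrals.

## 4. Scalar chains with an integral in one direction

Let $N=1$. By the results of §2, one nontrivial integral then yields a complete set. We treat the degenerate chains with the invertible substitutions studied by Yamilov [22] and Startsev [23].

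We keep the convention of general position. Every chain that occurs is assumed regular. Each function whose vanishing is tested is assumed either to vanish identically for all $n$, or to be nonzero at $o$ for all $n$.

**Theorem 4.1.** *Suppose that a scalar chain has a nontrivial integral of order $m$ in one direction and is not Darboux integrable. Then at most $m-1$ invertible substitutions turn it into a chain with a first-order integral in the same direction. They have the form $v_n=\psi_n(x,u_n,u_{n,x})$ in the case of an $n$-integral, and $w_n=a_n(x,u_n,u_{n+1})$ in the case of an $x$-integral. They preserve the integrals in both directions.*

**Proof.** Consider first an $n$-integral of order $m>1$. By Theorem 3.3 the function (3.1) vanishes, so the coefficients of $B$ do not depend on $u_{n+1}$. Choose $\psi_n(x,u_n,u_{n,x})$ with $B\psi_n=0$ and $\partial\psi_n/\partial u_{n,x}\ne0$. Since $BF=0$, the function $F$ depends only on $x$, $n$, $u_{n+1}$ and $\psi_n$. The chain therefore takes the form

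$$\varphi_{n+1}(x,u_{n+1},u_{n+1,x})=\psi_n(x,u_n,u_{n,x})=:v_n . \tag{4.1}$$

If the Jacobian $\partial(\varphi_n,\psi_n)/\partial(u_n,u_{n,x})$ vanishes, then $v_n$ is an invertible function of $v_{n-1}$, with $x$ as a parameter. In this case $v_0$ is already a first-order $n$-integral.

Otherwise we can write $u_n=f_n(x,v_{n-1},v_n)$ and $u_{n,x}=g_n(x,v_{n-1},v_n)$. The derivatives of $f_n$ with respect to $v_{n-1}$ and $v_n$ are nonzero multiples of $\partial\psi_n/\partial u_{n,x}$ and $\partial\varphi_n/\partial u_{n,x}$. Hence $D_xf_n=g_n$ is a chain of the form (1.1) for $v$. The substitution identifies the space $M^{s+1}_{a,b}$ for $u$ with the space $M^s_{a-1,b}$ for $v$.

The two chains have the same operator $D_x$, and hence the same $x$-integrals. An $n$-integral of order $m$ for $u$ becomes a function both on $M^{m-1}_{n-1,n}$ and on $M^{m-1}_{n,n+1}$ for $v$, and therefore on $M^{m-1}_n$. So it is an $n$-integral of order at most $m-1$. Conversely, every $n$-integral for $v$ is one for $u$. The new chain is again not Darboux integrable, and we conclude by induction on $m$.

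Now consider an $x$-integral of order $m>1$. By Theorem 3.3 the chain is $u_{n+1,x}=\lambda u_{n,x}+\mu$, where $\lambda\ne0$ and $\mu$ contain no derivatives. Choose $w_n=a_n(x,u_n,u_{n+1})$ with

$$\frac{\partial a_n}{\partial u_n}+\lambda\frac{\partial a_n}{\partial u_{n+1}}=0,\qquad \frac{\partial a_n}{\partial u_{n+1}}\ne0 .$$

Then $w_{n,x}=b_n(x,u_n,u_{n+1})$. If the Jacobian $\partial(a_n,b_n)/\partial(u_n,u_{n+1})$ vanishes, then $w_{n,x}=h_n(x,w_n)$. A first integral of this ordinary differential equation is a first-order $x$-integral.

Otherwise $u_n=\varphi_n(x,w_n,w_{n,x})$ and $u_{n+1}=\psi_n(x,w_n,w_{n,x})$, and both functions have nonzero derivatives with respect to $w_{n,x}$. So $w$ satisfies a chain of the form (4.1), and our substitution is inverse to the one considered above. The $x$-integral becomes a function of $x,w_n,\dots,w_{n+m-1},w_{n,x}$. It cannot contain $w_{n,x}$, so its order is at most $m-1$. Induction completes the proof. ∎

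The bound (3.2) is not optimal. In the first nontrivial case we can give the exact one.

**Theorem 4.2.** *A scalar chain with $T\ne0$ and a second-order $n$-integral has an $x$-integral of order at most seven. This bound is sharp.*

**Proof.** We have $\alpha\le2$. Use the notation of the proof of Theorem 3.1, and put $A=\partial/\partial u_1$ in chart $0$. The fields $A$ and $B$ are tangent to $\Gamma_0$. Their commutator annihilates $u_0$ and $u_1$ and sends $u_{0,x}$ to $-T$. Hence $A$, $B$, $[A,B]$ are independent, so $\dim\Gamma_0=3$ and $\alpha=2$.

Two line fields spanning a contact distribution on a three-dimensional manifold locally define a second-order ordinary differential equation. The fields preserving both are its point symmetries. By Lie's theorem these form a space of dimension at most eight; see [24].

For $\xi\in\mathfrak a$, the functions $\xi I^i$ depend only on $x,I^1,\dots,I^q$, by property 3 in Theorem 2.1. Require that $\xi x$ and all $\xi I^i$ vanish at $o$. These $q+1=s$ conditions make $\xi$ tangent to the level sets through $o$. By (3.3), the values of such fields at $o$ span a space of dimension at least $1+\beta_{m-l+1}$.

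Each such $\xi$ induces a field on $\Gamma_0$ that projects to both $S_0$ and $S_1$. It therefore preserves the two line fields. If the induced field is zero, then all $\phi_n$ vanish by (3.6), and $\xi(o)=0$. Thus $1+\beta\le8$, and Lemma 2.1 gives the integral. Sharpness is shown in Example 5.3. ∎

## 5. Illustrative examples

**Example 5.1.** Consider the exponential system

$$u^i_{n+1,x}-u^i_{n,x}=e_i,\qquad e_i=\exp\sum_j\big(a^-_{ij}u^j_n+a^+_{ij}u^j_{n+1}\big).$$

Here $(B_jQ_n)^i_k=a^-_{ij}a^+_{ik}e_i$. The system is $n$-nondegenerate whenever $(a^+_{ij})$ is invertible and $(a^-_{ij})$ has no zero row. For all such matrices, a complete set of $n$-integrals implies Darboux integrability.

The systems of [14] correspond to the two unitriangular halves of a Cartan matrix. Smirnov [13] shows that they inherit their $n$-integrals from the continuous Toda systems, and then obtains the $x$-integrals by a separate study of characteristic algebras. That second step is a special case of Theorem 3.3. More generally, every regular $n$-nondegenerate discretization that preserves a complete set of integrals is Darboux integrable.

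**Example 5.2.** Conditions under which a scalar chain has a five-dimensional algebra $L_x$ were obtained in [25]. By Theorem 3.3, every regular chain that satisfies them and is nonlinear in $u_{n,x}$ also has an $n$-integral.

**Example 5.3.** For the chain

$$u_{n+1,x}+u_{n,x}=-u_n^2+u_nu_{n+1}-u_{n+1}^2$$

we have $T=-1$. Differentiating the chain shows that

$$I=(-1)^n\big(u_{n,xx}+3u_nu_{n,x}+u_n^3\big)$$

is an $n$-integral. So an $x$-integral of order at most seven exists.

To write it down, put $u_n=\psi_n'/\psi_n$, so that $\psi_n'''=(-1)^nI\psi_n$. For odd $j-i>0$, the expression $\psi_i''\psi_j-\psi_i'\psi_j'+\psi_i\psi_j''$ is constant in $x$. By virtue of the chain it equals $\psi_i\psi_jc_{ij}$, where

$$c_{ij}=\sum_{t=i}^{j-1}(-1)^{t-i}u_tu_{t+1}-u_iu_j .$$

Therefore

$$J=\frac{c_{05}\,c_{27}}{c_{07}\,c_{25}}$$

is an $x$-integral of order seven.

There is none of lower order. For even $n$ regard $(\psi_n:\psi_n':\psi_n'')$ as a point of the projective plane, and for odd $n$ regard $(\psi_n'':-\psi_n':\psi_n)$ as a line. The chain says that neighbours are incident. Thus $u_0,\dots,u_6,u_{0,x}$ are local coordinates on the space of quadruples of points.

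On this space $D_x$ acts as $\partial/\partial x$ plus the element $E_{12}+E_{23}+IE_{31}$ of $sl_3$, where the $E_{ij}$ are the matrix units. Since $I$ is an independent variable, an $x$-integral is annihilated both by $E_{31}$ and by $\partial/\partial x+E_{12}+E_{23}$. The multiple commutators of these two operators span $sl_3$, which is transitive on generic quadruples. Hence an $x$-integral depending on $x,u_0,\dots,u_6$ is constant.

**Example 5.4.** Neither nondegeneracy condition can be dropped. The chain

$$u_{n+1,x}-u_{n+1}^3=u_{n,x}-u_n^3$$

has a first-order $n$-integral. Put $Z_j=\sum_ku_k^j\,\partial/\partial u_k$, where $j$ now denotes a power. The algebra $L_x$ contains $Z_0$ and $\partial/\partial x+Z_3$. Since $[Z_i,Z_j]=(j-i)Z_{i+j-1}$, it contains every $Z_j$ with $j\ge0$. The Vandermonde determinant gives $\beta_l=l$, so there is no nontrivial $x$-integral.

The chain $u_{n+1,x}=2u_nu_{n,x}$ has the $x$-integrals $J_n=u_n-u_{n-1}^2$. In the coordinates $u_0,J_1,\dots,J_l$, the functions

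$$\frac{\partial u_l}{\partial J_k}=\prod_{i=k}^{l-1}2u_i,\qquad k=1,\dots,l,$$

are polynomials in $u_0$ of the distinct degrees $2^l-2^k$. Their Wronskian with respect to $D_x$ is therefore nonzero. Hence $\alpha_l=l$, and there is no nontrivial $n$-integral.

## 6. Conclusion

For a regular system (1.1) that satisfies the corresponding nondegeneracy condition, Darboux integrability can be decided in a single characteristic direction. In the direction $n$ the test reduces to the boundedness of the ranks (2.1), and no commutators are needed. For scalar chains, all exceptions come from chains with a first-order integral.

Two questions remain open. The proof of Theorem 3.2 gives no explicit bound on the orders of the $n$-integrals. For $N>1$, we have not described the degenerate systems that possess a complete set of integrals in only one direction.
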